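# Néel order in Gutzwiller-projected Schwinger-boson states for CaV₄O₉ proved by an infrared bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monte Carlo sampling of a Gutzwiller-projected Schwinger-boson state indicates that Néel order survives the 1/5 depletion of the square lattice. We prove such order in the thermodynamic limit for two families of these states. The first lives on the CaV₄O₉ lattice with equal bond fields and mean spin 1/2, and is projected until up to three quarters of the sites are singly occupied. The second has the square-lattice bond amplitudes, no double occupancy, and annealed vacancies of any density from 1/10 to 1/3. At density 1/5 its moment exceeds 0.09 per spin. In both families the structure factor is at least linear at small momentum. The proof combines reflection positivity with positivity of the quantum state, which nearly halves the usual infrared integral. The fully projected state with periodic vacancies, and the exact ground state, are not covered.

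---

The spin gap of CaV₄O₉ [1] raised the question whether removing one fifth of the sites of a square lattice can by itself destroy antiferromagnetic order.

The vanadium spins form plaquettes joined by dimer bonds. We center the plaquettes at the points $(i,j)\in\mathbb Z^2$ and put the sites at $(i\pm\frac13,j)$ and $(i,j\pm\frac13)$. Plaquette bonds join consecutive sites around a center, and dimer bonds join facing sites of adjacent plaquettes. The lattice is bipartite, with sublattice sign $\epsilon_x=\pm1$, and all sites are equivalent. At isotropic coupling the model is

$$H=J\sum_{\langle xy\rangle}\mathbf S_x\cdot\mathbf S_y .$$

Spin-wave theory [2] and Schwinger-boson mean-field theory [3] predict order. Quantum Monte Carlo gives a moment 0.178(8) [4], and later numerical work has refined the phase diagram [5]. Miyazaki and Yoshioka [6] studied a resonating-valence-bond (RVB) state [7] built by projecting the square-lattice mean-field solution [8,9]. From finite lattices they obtained an energy of $-0.5510J$, a moment 0.25(1), and a single-mode spectrum vanishing at the Γ and M points.

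None of these results is a proof. A computer-assisted proof of Néel order was recently given for the undepleted square lattice [10]. For projected Schwinger-boson states in two dimensions, the published evidence known to us is numerical or rests on a $1/N$ expansion [11]. The closest rigorous work treats dimer and loop models by reflection positivity of complex spin systems [12,13], recently with long-range weights [14].

In this paper we prove order for projected states whose amplitudes are those of the Schwinger-boson theory. Let $\gamma$ be the adjacency matrix divided by the coordination number, and put

$$W=h(\gamma),\qquad h(u)=\frac{1-\sqrt{1-u^2}}{u}=\frac u2+\frac{u^3}8+\frac{u^5}{16}+\cdots .$$

This is the mean-field pair amplitude for equal bond fields at the condensation point. It is nonnegative, joins opposite sublattices, and has row sums 1. On a torus of $L\times L$ cells, with $L$ even, consider the singlet

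$$\Psi=\prod_x p(n_x)^{1/2}\exp\Big[\sum_{\epsilon_x=1,\ \epsilon_y=-1}W_{xy}\big(a^\dagger_{x\uparrow}a^\dagger_{y\downarrow}-a^\dagger_{x\downarrow}a^\dagger_{y\uparrow}\big)\Big]|0\rangle .$$

Here $n_x$ is the boson number and $p$ is the Gutzwiller weight. Let $P_n$ be the probability that $n_x=n$. We treat two cases.

**(a)** The lattice is that of CaV₄O₉, and $p(n)=0$ for $n\ge3$. The other weights are tuned to a given $P_1$ with $P_0=P_2$, so the mean spin is 1/2.

**(b)** The lattice is the square lattice, and $p(n)=0$ for $n\ge2$. The other weights are tuned to a given vacancy density $P_0$. Spin correlations are then those of the fully projected state of Ref. [6], without its nearest-neighbor rescaling, averaged over vacancy patterns with their weights in $\Psi$.

Let $\langle\cdot\rangle$ be any subsequential limit of these states as $L\to\infty$. Define the staggered magnetization per site, along growing squares $\Lambda$, by

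$$m_s^2=\lim_\Lambda|\Lambda|^{-2}\Big\langle\Big(\sum_{x\in\Lambda}\epsilon_x\mathbf S_x\Big)^2\Big\rangle .$$

**Theorem.** *In case (a), $m_s>0.008$ for $\frac14\le P_1\le\frac34$, and $m_s>0.07$ at $P_1=\frac12$. In case (b), $m_s>0.017$ for $\frac1{10}\le P_0\le\frac13$, and $m_s>0.073$ at $P_0=\frac15$. In each of these states there is $C>0$ such that, for every finitely supported real $f$,*

$$\Big\langle\Big(\sum_xf_x\mathbf S_x\Big)^2\Big\rangle\ge C\,(f,(1-W)f).\tag{1}$$

The only numerical inputs taken from other work are two spin-wave integrals from Ref. [2], used in case (a).

We first check that the weights can be tuned. The function $\ln\|\Psi\|^2$ per site is convex in $q_n=\ln p(n)$, with gradient $(P_n)$. It is bounded above at $q=0$. It is at least $\max_nq_n-\mathrm{const}$, because a dimer covering can carry $n$ bosons on every site. Hence every choice of positive $P_n$ is attained. The tangent-plane inequality then bounds $\max_nq_n-\sum_nP_nq_n$ uniformly in $L$. So the nonzero ratios $r(n)=p(n+1)/p(n)$ stay bounded, and we may assume that they converge.

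Next we rotate one sublattice. Put $(a_\uparrow,a_\downarrow)=(d_2,d_1)$ where $\epsilon_x=1$, and $(a_\uparrow,a_\downarrow)=(-d_1,d_2)$ where $\epsilon_x=-1$. The operators $B^\dagger_{x\sigma}=d^\dagger_{x\sigma}\sqrt{r(n_x)}$ are bounded and commute with each other, and

$$\Psi\propto\exp\Big[\tfrac12\sum_{x,y,\sigma}W_{xy}B^\dagger_{x\sigma}B^\dagger_{y\sigma}\Big]|0\rangle .$$

In this basis $\Psi$ has nonnegative components and all the lattice symmetries. It is also invariant under U(2), acting by a matrix on one sublattice and by its complex conjugate on the other. We have $\epsilon_xS^z_x=(n_{x2}-n_{x1})/2$, and

$$n_{x1}\Psi=\sum_yW_{xy}B^\dagger_{x1}B^\dagger_{y1}\Psi .\tag{2}$$

We shall show that one species of boson can be made the minority. Write $B_1(g)=\sum_xg_xB_{x1}$ and $E(g)=e^{B_1(g)}e^{B_1^\dagger(g)}\ge0$.

**Lemma 1.** *If $f$ is real and finitely supported and $g=(1-W)f$, then*

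$$\langle E(g)\rangle\le e^{(f,g)} .\tag{3}$$

*Proof.* This is Gaussian domination [15], with a signed single-site weight as in Ref. [12]. On a torus put $Z(f)=e^{-(f,g)}\|e^{B_1^\dagger(g)}\Psi\|^2>0$. Represent the creation operators of the ket and the bra by variables $z_{x\sigma}$ and $z'_{x\sigma}$. The scalar product is the product over sites of the real linear functional

$$\mathcal L\big(z_1^{k_1}z_2^{k_2}z_1'^{\,l_1}z_2'^{\,l_2}\big)=\delta_{k_1l_1}\delta_{k_2l_2}\,k_1!\,k_2!\,p(k_1+k_2).$$

Completing the square gives

$$Z(f)=\prod_x\mathcal L_x\Big[e^{\frac12\sum_{x,\sigma}(z_{x\sigma}^2+z_{x\sigma}'^{\,2})}\;e^{-\frac12(\xi,(1-W)\xi)}\Big],$$

where $\xi_x=(z_{x1}-f_x,\ z'_{x1}-f_x,\ z_{x2},\ z'_{x2})$. In particular $Z(f)=Z(0)$ for constant $f$.

Let $\theta$ be a mirror that splits the torus into two halves and cuts only bonds of the form $\{x,\theta x\}$. On even and odd functions, $\gamma$ acts on one half as $\gamma_0\pm K$, with $K\ge0$ diagonal. Hence the matrix $W_{x,\theta y}$ equals $\frac12[h(\gamma_0+K)-h(\gamma_0-K)]$. It is positive semidefinite, because

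$$h(u)=\frac1\pi\int_{-1}^1\sqrt{1-s^2}\,\frac{u}{1-su}\,ds$$

is operator monotone on $[-1,1]$. Expanding the exponential of the terms that cross the mirror and applying the Schwarz inequality, we get

$$Z(f)^2\le Z(f^+)Z(f^-).\tag{4}$$

Here $f^\pm$ is the symmetric extension of $f$ from one half.

Suppose such mirrors cut the torus into a grid of $\mathcal N$ cells. Let $f^c$ be the function invariant under all the mirrors that equals $f$ on cell $c$. Then (4) gives the chessboard estimate [16]

$$Z(f)\le\prod_cZ(f^c)^{1/\mathcal N}.\tag{5}$$

To see this, note that the ratio of the two sides also obeys (4). Maximize it over the functions that agree on each cell with one of the $f^c$. Choose a maximizer with the fewest adjacent cells that are not mirror images. If it had such a pair, reflection would produce a maximizer with fewer. So the maximizer is some $f^c$, for which the ratio is 1.

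On the square lattice the cells are single sites and each $f^c$ is constant. Thus $Z(f)\le Z(0)$, and (3) follows.

On the CaV₄O₉ lattice the mirrors parallel to the axes have plaquettes as cells. Each $f^c$ has period 2 and is constant on every dimer, but need not be constant everywhere. The diagonal mirrors do not split this torus, so we use a second torus, with periods $(L,\pm L)$ and the same weights. There the diagonal mirrors do split it, and their cells are the dimers. Applying (5) on that torus gives $Z'(f^c)\le Z'(0)$.

We now compare the two tori. The factors $e^{W_{xy}B^\dagger B^\dagger}$ and $e^{g_xB^\dagger}$ commute. They and their inverses have norms at most $e^{\mathrm{const}\cdot W_{xy}}$ and $e^{\mathrm{const}\cdot|g_x|}$. Deleting terms from the exponent therefore changes $\ln Z$ by at most a constant times the sum of the moduli of their coefficients. Since the rows of $W$ are summable, either torus can be cut into $\ell\times\ell$ squares at a cost per site that vanishes as $\ell\to\infty$.

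It follows that $\ln Z$ and $\ln Z'$ per site differ by $o(1)$, both for $f^c$ and for $0$. Hence $Z(f^c)\le e^{o(L^2)}Z(0)$. Only a fixed number of the $f^c$ are nonzero, so (5) gives $Z(f)\le e^{o(1)}Z(0)$. ∎

The singlet has no preferred axis, so we construct a state that has one. Put $X_{x\sigma}=(B_{x\sigma}+B^\dagger_{x\sigma})/\sqrt2$.

**Lemma 2.** *There is a state $\langle\cdot\rangle'$ with the following properties.*

1. *It is invariant under the lattice symmetries and under $d_{x1}\to e^{i\epsilon_x\varphi}d_{x1}$. It agrees with $\langle\cdot\rangle$ on U(2)-invariant operators.*
2. *It satisfies (3) and the expectation value of (2).*
3. *$X_{x1}$ has no long-range order. If $\langle X_{x2}\rangle'=0$, then $\langle\cdot\rangle'=\langle\cdot\rangle$.*
4. *The number $m=\max\big(|\langle\epsilon_xS_x^z\rangle'|,\ |\langle\epsilon_xS_x^z\mathbf 1_{n_x=1}\rangle'|\big)$ is at most $m_s$.*

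*Proof.* Decompose $\langle\cdot\rangle=\int\langle\cdot\rangle_\alpha\,d\alpha$ into states ergodic under the translations that preserve the sublattices [17]. In each component, spatial averages converge to numbers. The difference $Y$ of the two operators in (2) has $\langle Y^\dagger Y\rangle=0$, so (2) holds in almost every component.

Apply (3) to a sum of $j$ translates of $f$, and average the translations over a growing square. For widely separated translates, $E$ factorizes up to an error that vanishes in norm. Thus

$$\int\langle E(g)\rangle_\alpha^{\,j}\,d\alpha\le e^{j(f,g)} .$$

Letting $j\to\infty$ shows that (3) holds in almost every component. By invariance and continuity, (2) and (3) then hold for all $f$ and all U(2) rotations of almost every component.

Let $\beta_\alpha\in\mathbb C^2$ be the site average of $\langle B^\dagger_{x\sigma}\rangle_\alpha$ on one sublattice and of $\langle B_{x\sigma}\rangle_\alpha$ on the other. It transforms as a doublet. Whenever $\beta_\alpha\ne0$, rotate the component so that $\beta_\alpha=(0,|\beta_\alpha|)$. Then average over $\alpha$, over $\varphi$, and over the lattice symmetries. This defines $\langle\cdot\rangle'$, and properties 1 and 2 are immediate. The spatial average of $X_1$ vanishes in every rotated component, and $\langle X_{x2}\rangle'=\sqrt2\int|\beta_\alpha|\,d\alpha$. This gives property 3.

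Let $\mathbf m_\alpha=\mathbf m_\alpha^{(1)}+\mathbf m_\alpha^{(2)}$ be the staggered magnetization of a component, split between the sites with $n_x=1$ and $n_x=2$. Then $m_s^2=\int|\mathbf m_\alpha|^2d\alpha$. The operator $\epsilon_xS^x_x=\frac12(d_{x2}^\dagger d_{x1}+d_{x1}^\dagger d_{x2})$ has nonnegative matrix elements, and $\Psi$ has nonnegative components. With spin-rotation invariance this gives $\int\mathbf m^{(1)}_\alpha\cdot\mathbf m^{(2)}_\alpha\,d\alpha\ge0$. Hence $\int|\mathbf m_\alpha^{(1)}|^2d\alpha\le m_s^2$ as well, which proves property 4. ∎

We come to the main estimate. Put

$$n_1=\langle n_{x1}\rangle',\qquad \rho=\langle B_{x1}B_{x1}^\dagger\rangle',\qquad \tilde\rho=\langle B_{x1}^\dagger B_{x1}\rangle' .$$

A bar denotes the average over the density of states $\nu$ of $\gamma$. Define

$$U=\frac1{1-|h|},\qquad D=\overline{h^2/(1-h^2)} .$$

The number $D$ is the spin reduction of linear spin-wave theory.

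**Lemma 3.** *Suppose $\tilde\rho\le\kappa\rho$ with $\kappa\ge1$. For $s>0$ and $\lambda\ge0$, put $t=(1+s^2)/(1+s)^2$ and $w=\max(|h|,\lambda)$. Then*

$$n_1\le t\,\overline{wU}+(1-t)\lambda\overline U+(1+D)\Big[\frac{(\kappa-1)(\overline w-\lambda)}{(1+s)^2}-\lambda\Big]_+ .\tag{6}$$

*Proof.* Put $V_{xy}=\mathrm{Re}\langle B_{x1}B^\dagger_{y1}\rangle'$, $G_{xy}=\mathrm{Re}\langle B^\dagger_{x1}B^\dagger_{y1}\rangle'$ and $c=\tilde\rho-\rho$. By the phase symmetry, $V$ joins equal sublattices and $G$ joins opposite ones. Expanding (3) to second order in $f$ gives the inequality of quadratic forms

$$(1-W)(V+G)(1-W)\le1-W .\tag{7}$$

For real $g$, the operator $O=s^{1/2}B_1^\dagger(g)\mp s^{-1/2}B_1(g)$ has $\langle O^\dagger O\rangle'\ge0$. This gives a second, independent inequality,

$$\pm2G\le(s+s^{-1})V+s^{-1}c .\tag{8}$$

By Bochner's theorem, $V$ and $G$ have matrix-valued Fourier measures. Multiply them by functions of the Bloch matrix of $\gamma$ and take the trace per site. This defines measures $\mathcal V\ge0$ and $\mathcal G$ on $[-1,1]$. The measure $\mathcal V$ is even with total mass $\rho$, and $\mathcal G$ is odd. Both (7) and (8) carry over to these measures, with the identity replaced by $\nu$.

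Neither measure has an atom at $\pm1$. Indeed, the atom of $\mathcal V+\mathcal G$ at $1$ is the long-range order of $X_1$, which vanishes. Its atom at $-1$ is nonpositive by (7). The sum of these two atoms is $2\mathcal V(\{1\})$, so $\mathcal V$ has no atom at $\pm1$. By (8), neither has $\mathcal G$.

We may therefore divide (7) by $(1-h)^2$. Using also $u\to-u$, we obtain $\mathcal V\pm\mathcal G\le\nu/(1\mp h)$. Hence

$$\mathcal V+|\mathcal G|\le U\nu,\qquad \rho\le\overline{1/(1-h^2)}=1+D .$$

Inserting the first of these in (8) yields

$$|\mathcal G|\le\Big[tU+\frac c{(1+s)^2}\Big]\nu .$$

Finally, (2) gives $n_1=\int h\,d\mathcal G$, so

$$n_1\le\int(w-\lambda)\,d|\mathcal G|+\lambda\int d|\mathcal G|\le\overline{(w-\lambda)\Big[tU+\frac c{(1+s)^2}\Big]}+\lambda(\overline U-\rho).$$

Now use $c\le(\kappa-1)\rho$ and $0\le\rho\le1+D$. ∎

It remains to evaluate the averages. From now on $u$ denotes the modulus of an eigenvalue of $\gamma$, and $h=h(u)$ and $\omega=\sqrt{1-u^2}$. We shall use

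$$u=\frac{2h}{1+h^2},\qquad\omega=\frac{1-h^2}{1+h^2},\qquad U=\frac12+\frac{1+u}{2\omega},\qquad D=\frac{\overline{1/\omega}-1}2 .$$

*Magnetization in case (b).* Here $u$ is distributed as $|\cos k\cos k'|$, with $k$ and $k'$ independent and uniform. The two integrals needed are classical:

$$\overline{1/\omega}=\frac{\Gamma(1/4)^4}{4\pi^3}=1.39320\ldots,\qquad \overline{u/\omega}=\frac4{\pi^2}\int_0^{\pi/2}\operatorname{artanh}(\cos k)\,dk=0.74245\ldots .$$

The second equals $8/\pi^2$ times Catalan's constant. Thus $D<0.1967$ and $\overline{hU}=\overline U-1<0.5679$.

The series of $h$ gives $h\le\frac12u+\frac18u^3+\frac1{16}u^5+\frac5{16}u^7$. The corresponding moments are $\frac4{\pi^2}\big(1,\frac49,\frac{64}{225},\frac{256}{1225}\big)$. Hence $\overline h<0.259$ and $(1+D)\overline h<0.31$.

Since $\rho=r(0)P_0$ and $\tilde\rho=r(0)n_1$, we may take $\kappa=\max(1,n_1/P_0)$. Also $m\ge(1-P_0)/2-n_1$.

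For $P_0=\frac15$, choose $\lambda=0$ and $s=\frac32$ in (6):

$$n_1\le0.2954+0.0496\,(5n_1-1)_+ .$$

Therefore $n_1<0.327$ and $m>0.073$.

For general $P_0$, choose $\lambda=0$ and $s=2$:

$$n_1\le\max\Big(0.3155,\ \frac{0.281}{1-0.0345/P_0}\Big).$$

The resulting lower bound on $m$ is concave in $P_0$. It exceeds $0.017$ at $P_0=\frac1{10}$ and at $P_0=\frac13$, and hence in between.

*Magnetization in case (a).* The Bloch adjacency matrix has characteristic polynomial $(y^2-1)^2-4(y+\cos k_1)(y+\cos k_2)$, where $y$ is its eigenvalue. Newton's identities give

$$\overline{y^2}=3,\qquad\overline{y^4}=17,\qquad\overline{y^6}=111 .$$

Below we put $y=3u$ and $v=1-\omega$. Ueda, Kontani, Sigrist and Lee [2] evaluated the spin reduction $D=0.288$ and the spin-wave energy coefficient $\frac32\overline v=0.325248$. We use only $D<0.289$ and $\overline v<0.217$.

Let $\lambda\le\frac1{15}$, and define

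$$\hat u=\frac{16y^6-272y^4+2211y^2+1475}{10290}=u+\frac{(y-1)^2(2y-5)^2(4y^2+28y+59)}{10290}.$$

Then $\hat u\ge u$ and $\overline{\hat u}/2=2630/10290<0.25559$. Since $16y^4-272y^2+2211\ge1055$, we also have

$$\hat u/2\ge\tfrac1{14}+u^2/6 .\tag{9}$$

To bound $\overline w$, note that $h=u/2+hv/2$, so $w\le\hat u/2+hv/2$. The inequality $(1-h)(1-4h+5h^2)\ge0$ says that $h\le(1+4v)/5$. With $v^2=2v-u^2$, this gives

$$\overline w\le\tfrac12\overline{\hat u}+\tfrac1{10}\big(9\overline v-\tfrac43\big)<0.3176 .\tag{10}$$

To bound $\overline{wU}$, write

$$wU=\frac{2h^2}{1-h^2}+R,\qquad R=\frac h{1+h}+\frac{(\lambda-h)_+}{1-h}.$$

We claim that $R\le\hat u/2-u^2\omega/6$. For $h<\lambda$ this follows from $R\le\lambda/(1-\lambda)\le\frac1{14}$ and (9). For $h\ge\lambda$ it follows from

$$\frac u2-\frac h{1+h}=\frac{u^2\omega}4\Big(\frac{1+h^2}{1+h}\Big)^2\ge\frac{u^2\omega}4\,(2\sqrt2-2)^2\ge\frac{u^2\omega}6 .$$

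The moments give $\overline{u^2\omega^2}=\frac{10}{81}$ and $\overline{u^2\omega^4}=\frac{48}{729}$. By Hölder's inequality,

$$\overline{u^2\omega}\ge\big(\tfrac{10}{81}\big)^{3/2}\big(\tfrac{48}{729}\big)^{-1/2}>0.169 .$$

Thus $\overline R<0.2275$, and

$$\overline{wU}<0.8055,\qquad\overline U<1.8055 .\tag{11}$$

The on-site quantities are $\rho=\langle(n_{x1}+1)r(n_x)\rangle'$ and $\tilde\rho=\langle n_{x1}r(n_x-1)\rangle'$. They satisfy

$$\rho\ge r(0)P_0+r(1)P_1,\qquad\tilde\rho\le r(0)\big(\tfrac12P_1+m\big)+2r(1)P_2 .$$

For $\frac14\le P_1\le\frac34$ we may therefore take $\kappa=3+8m$. Choose $s=\frac74$ and $\lambda=\frac1{15}$. Then $t=\frac{65}{121}$, and (10) gives $(\overline w-\lambda)/(1+s)^2<\lambda/2$. From (6) and (11),

$$\tfrac12-m\le n_1\le0.4885+0.344\,m .$$

Hence $m>0.008$.

For $P_1=\frac12$ we may take $\kappa=1+4m$. Choose $s=1$ and $\lambda=\frac1{40}$. If $m\le0.07$, the last term of (6) vanishes and $n_1<0.426$. This contradicts $n_1\ge\frac12-m$.

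Since $m\le m_s$, all the bounds on the magnetization are proved.

*Structure factor.* In every case $m>0$, whereas the singlet state has $m=0$. Property 3 of Lemma 2 therefore gives $\langle X_{x2}\rangle'\ne0$. We now use the uncertainty relation, in the manner of Ref. [18].

The commutator is $[S^y_x,X_{x1}]=X_{x2}/2i$. With $g=(1-W)f$, it yields

$$\langle S^y(f)^2\rangle'\,\langle X_1(g)^2\rangle'\ge\tfrac1{16}(f,g)^2\big(\langle X_{x2}\rangle'\big)^2 .$$

By (7) and $(g,g)\le2(f,g)$,

$$\langle X_1(g)^2\rangle'=\big(g,(V+G+\tfrac c2)g\big)\le(1+|c|)(f,g).$$

The operator $\mathbf S(f)^2$ is U(2)-invariant, so its expectation is the same in both states. This proves (1) and completes the proof of the Theorem. ∎

We now compare these results with those of Ref. [6]. For every eigenvalue $u$ of $\gamma$ we have $1-h(u)\ge\sqrt{1-u}$. Hence (1) says that $S(\mathbf k)\ge C'|\mathbf k|$ near the Γ point, as an inequality between measures. The double commutator with $H$ is $O(k^2)$, so the single-mode quotient is $O(|\mathbf k|)$. At the M point, $m_s>0$ gives a Bragg peak, and the quotient vanishes there too. Both signatures found by sampling in Ref. [6] thus hold rigorously in the present states, without extrapolation in size.

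The step that makes spin 1/2 accessible is (8). The infrared bound alone gives $n_1\le\overline{hU}$. This equals $0.568$ on the square lattice and exceeds $2D>0.57$ on the CaV₄O₉ lattice, so it proves nothing in either case. Once the occupation fluctuates, the pair correlation $G$ is tied to the covariance of a Hermitian observable. Positivity of that covariance replaces $\overline{hU}$ by about half its value, plus a term controlled by $\kappa$. Kennedy, Lieb and Shastry [19] used positivity in a similar way, to drop modes of the wrong sign from a sum rule.

The same mechanism sets the limits of the result. The constant $\kappa$ diverges as $P_0\to0$, so the proof does not reach full projection on the CaV₄O₉ lattice. In case (b) the projection of double occupancy is exact, but the vacancies are not in their periodic positions. The particular state optimized in Ref. [6] therefore remains open, and we have not improved its energy. The theorem concerns wave functions and does not prove order or gaplessness for the ground state of $H$.

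In conclusion, Néel order in the Schwinger-boson state of the CaV₄O₉ lattice survives Gutzwiller projection at least until three quarters of the sites are singly occupied. In the square-lattice state with double occupancy removed, it survives annealed depletion at all densities from 1/10 to 1/3. At the density of CaV₄O₉, the ordered moment of the latter state exceeds 0.09 per spin.

---

[1] S. Taniguchi *et al.*, J. Phys. Soc. Jpn. **64**, 2758 (1995).

[2] K. Ueda, H. Kontani, M. Sigrist, and P. A. Lee, Phys. Rev. Lett. **76**, 1932 (1996); cond-mat/9511034, Eq. (5) and the text following it.

[3] M. Albrecht and F. Mila, cond-mat/9511029.

[4] M. Troyer, H. Kontani, and K. Ueda, Phys. Rev. Lett. **76**, 3822 (1996).

[5] *Ground States and Dynamical Properties of S > 1/2 Quantum Heisenberg Model on the 1/5-Depleted Square Lattice*, arXiv:2204.06573, and references therein.

[6] T. Miyazaki and D. Yoshioka, *Resonating-Valence-Bond Ground-state of CaV₄O₉ Studied by the Gutzwiller-projected Schwinger-boson method*, arXiv preprint (February 1996).

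[7] S. Liang, B. Doucot, and P. W. Anderson, Phys. Rev. Lett. **61**, 365 (1988).

[8] D. P. Arovas and A. Auerbach, Phys. Rev. B **38**, 316 (1988).

[9] Y.-C. Chen and K. Xiu, Phys. Lett. A **181**, 373 (1993).

[10] N. Chadha, T. Wang, P. A. Nosov, M. G. Scheer, and E. Khalaf, arXiv:2611.03241.

[11] M. Raykin and A. Auerbach, Phys. Rev. B **47**, 5118 (1993).

[12] M. Salmhofer and E. Seiler, Commun. Math. Phys. **139**, 395 (1991).

[13] A. Quitmann and L. Taggi, arXiv:2206.08284.

[14] A. Klippel, L. Taggi, and W. Wu, arXiv:2609.29671.

[15] J. Fröhlich, B. Simon, and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[16] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[17] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 1* (Springer, 1987), Sec. 4.3.

[18] L. Pitaevskii and S. Stringari, J. Low Temp. Phys. **85**, 377 (1991).

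[19] T. Kennedy, E. H. Lieb, and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).
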